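\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\trace}{Tr}

\title[Conformal-biharmonic hypersurfaces in product spaces]
{Conformal-biharmonic hypersurfaces with constant principal
curvatures in product spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
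Branding, Montaldo, Nistor, Oniciuc and Ratto proved that a
conformal-biharmonic hypersurface with constant principal curvatures in the
product of a space form and a line is totally geodesic or a cylinder over an
isoparametric conformal-biharmonic hypersurface. Their argument rests on
classification theorems of Chaves--Santos and of Segre. We give a short proof
from the Gauss and Codazzi equations. It uses no classification theorem, and
no differential equation has to be solved.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:(M^m,g)\to(N^n,h)$ be a smooth map. Its \emph{tension field} and
\emph{bitension field} are
\[
\tau(\phi)=\trace\bar\nabla d\phi\,,\qquad
\tau_2(\phi)=-\bar\Delta\tau(\phi)
-\trace R^N(d\phi(\cdot),\tau(\phi))d\phi(\cdot)\,.
\]
The \emph{conformal-bienergy}
\[
E_2^c(\phi)=\frac12\int_M\Big(|\tau(\phi)|^2+\frac23\Scal|d\phi|^2
-2\trace\langle d\phi(\Ric(\cdot)),d\phi(\cdot)\rangle\Big)\,v_g
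\]
was introduced by B\'erard \cite{Berard} for $m=4$, where it is conformally
invariant, and was studied in all dimensions in \cite{BNO}. A map is
\emph{$c$-biharmonic} if it solves the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
\begin{aligned}
\tau_2^c(\phi):={}&\tau_2(\phi)-\frac23\Scal\,\tau(\phi)\\
&+2\trace(\bar\nabla d\phi)(\Ric(\cdot),\cdot)
+\frac13\,d\phi(\grad\Scal)=0\,,
\end{aligned}
\end{equation}
and a hypersurface is $c$-biharmonic if its isometric immersion is.

Write $\LL^m(\varepsilon)$ for $\s^m$, $\R^m$ or $\h^m$, according as
$\varepsilon=1$, $0$ or $-1$. The \emph{isoparametric} hypersurfaces of these
spaces are those with constant principal curvatures. The $c$-biharmonic ones
among them are described in \cite{BNO,BMNOR}. The following theorem of
Branding, Montaldo, Nistor, Oniciuc and Ratto reduces the corresponding
problem in $\LL^m(\varepsilon)\times\R$ to that description.

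\begin{theorem}[{\cite[Theorem~1.1]{BMNOR}}]\label{th:main}
A $c$-biharmonic hypersurface $M^m$ of $\LL^m(\varepsilon)\times\R$ whose
principal curvatures are constant is totally geodesic, or is a cylinder
$M^{m-1}\times\R$ over an isoparametric $c$-biharmonic hypersurface $M^{m-1}$
of $\LL^m(\varepsilon)$.
\end{theorem}

Completeness is not assumed, so the product structure is understood locally,
as in \cite{BMNOR}. It is global when $M^m$ is complete.

For $\varepsilon\neq0$, the proof in \cite{BMNOR} observes that the tangential
part $T$ of the vertical unit field is a principal direction, and then applies
a classification due to Chaves and Santos \cite[Theorem~4.1]{CS}. That
classification is obtained from Tojeiro's representation \cite{Tojeiro} of
such hypersurfaces as graphs over families of parallel hypersurfaces. One
solves a third order ODE for the height function and compares its solutions
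with the principal curvatures of the parallel family. For $\varepsilon=0$, the
proof in \cite{BMNOR} uses the classification of the isoparametric
hypersurfaces of $\R^{m+1}$, which is due to Segre \cite{Segre}.

We keep the initial observation of \cite{BMNOR} and dispense with these three
theorems. For $\varepsilon\neq0$, a single component of the Codazzi equation
shows that a counterexample would produce a hypersurface of $\h^m$ with
principal curvatures $1$ and $-1$. Cartan's identity excludes this at once,
and it also settles the case $\varepsilon=0$. We include the short proof of
this identity, so the argument is self-contained. Earlier appearances of the
individual steps are recorded in Remark~\ref{rem:credit}.

In Section~\ref{sec:prelim} we compute the parts of \eqref{eq:EL} that we
need, and in Section~\ref{sec:proof} we prove Theorem~\ref{th:main}.

\medskip
{\small\emph{Notations}. Our sign conventions are
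$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\bar\Delta=-\trace\bar\nabla^2$, where $\bar\nabla$ is the pull-back
connection. The symbols $\Ric$ and $\Scal$ refer to the domain. The manifold
$M^m$ is connected, oriented and without boundary, and $m\geq2$.\par}

\section{The $c$-biharmonic equation in $\LL^m(\varepsilon)\times\R$}
\label{sec:prelim}

Let $\varphi:M^m\hookrightarrow\LL^m(\varepsilon)\times\R$ be a hypersurface
with unit normal $\eta$, shape operator $A=-\bar\nabla\eta$ and mean curvature
$H=\trace A/m$. Let $t$ be the coordinate on $\R$ and write
\[
\partial_t=T+\cos\alpha\,\eta\,,\qquad |T|^2+\cos^2\alpha=1\,,
\]
with $T$ tangent to $M$. Thus $T$ is the gradient of the height function
$t\circ\varphi$. The tangential and normal parts of
$\bar\nabla_X\partial_t=0$ give
\begin{equation}\label{eq:T}
\nabla_XT=\cos\alpha\,AX\,,\qquad \grad\cos\alpha=-AT\,.
\end{equation}
The Codazzi equation in this ambient space reads
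\begin{equation}\label{eq:Codazzi}
(\nabla_XA)Y-(\nabla_YA)X
=\varepsilon\cos\alpha\,\big(\langle Y,T\rangle X-\langle X,T\rangle Y\big)\,.
\end{equation}

The next formulas are special cases of \cite[Proposition~2.1]{BMNOR}, which
builds on the expression for $\tau_2$ in \cite{FMO}. We derive them directly.

\begin{proposition}\label{prop:tau}
If $H$ and $|A|$ are constant, the tangential part of $\tau_2^c(\varphi)$ is
\begin{equation}\label{eq:tangent}
[\tau_2^c]^\top=-\frac23\,\varepsilon(m-1)\cos\alpha\,\big(3mH\,T+2AT\big)\,.
\end{equation}
If moreover $\varepsilon=0$, its normal part is
\begin{equation}\label{eq:normal}
[\tau_2^c]^\perp=\frac13\big(5mH|A|^2-2m^3H^3-6\trace A^3\big)\eta\,.
\end{equation}
\end{proposition}

\begin{proof}
Since $H$ is constant, the trace of \eqref{eq:Codazzi} is
$\Div A=\varepsilon(m-1)\cos\alpha\,T$. The ambient Ricci operator sends
$\eta$ to
\[
\overline{\Ric}(\eta)=\varepsilon(m-1)(\eta-\cos\alpha\,\partial_t)
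=\varepsilon(m-1)(|T|^2\eta-\cos\alpha\,T)\,.
\]
From $\tau(\varphi)=mH\eta$ we get
\[
\tau_2(\varphi)=mH\big(-\Div A-|A|^2\eta+\overline{\Ric}(\eta)\big)\,,
\]
whose tangential part is $-2\varepsilon m(m-1)H\cos\alpha\,T$. By the Gauss
equation,
\[
\Scal=\varepsilon(m-1)(m-2|T|^2)+m^2H^2-|A|^2\,,
\]
so \eqref{eq:T} gives $\grad\Scal=-4\varepsilon(m-1)\cos\alpha\,AT$. The two
middle terms of \eqref{eq:EL} are normal, and \eqref{eq:tangent} follows.

If $\varepsilon=0$, then $\Ric=mHA-A^2$ and the coefficient of $\eta$ in
\eqref{eq:EL} is
\[
-mH|A|^2-\frac23\,mH\big(m^2H^2-|A|^2\big)+2\big(mH|A|^2-\trace A^3\big)\,.
\]
This is \eqref{eq:normal}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

A field of symmetric endomorphisms with constant eigenvalues has smooth local
orthonormal eigenframes, because its eigenprojections are polynomials in it.
We use this twice. The first use is in the classical proof of Cartan's
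identity \cite{Cartan} (see also \cite[Chapter~3]{CR}).

\begin{lemma}[Cartan]\label{lem:Cartan}
Let a hypersurface of $\LL^{n+1}(\varepsilon)$ have constant principal
curvatures $k_1,\dots,k_n$, listed with multiplicity. Then, for every $i$,
\begin{equation}\label{eq:Cartan}
\sum_{j:\,k_j\neq k_i}\frac{\varepsilon+k_ik_j}{k_i-k_j}=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the shape operator and $\{E_i\}$ a local orthonormal frame with
$SE_i=k_iE_i$. Differentiating this relation gives
\[
S_{ijl}:=\langle(\nabla_{E_j}S)E_i,E_l\rangle
=(k_i-k_l)\langle\nabla_{E_j}E_i,E_l\rangle\,.
\]
By the Codazzi equation $S_{ijl}$ is totally symmetric, so it vanishes unless
$k_i,k_j,k_l$ are pairwise distinct. In particular,
$\langle(\nabla_YS)E_i,E_i\rangle=0$ for all $Y$. Let $k_j\neq k_i$, put
$Y=E_j$ and differentiate along $E_j$. We obtain
\[
D_{ij}:=\langle(\nabla^2_{E_j,E_j}S)E_i,E_i\rangle
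=-2\langle(\nabla_{E_j}S)E_i,\nabla_{E_j}E_i\rangle
=-2\sum_l\frac{S_{ijl}^2}{k_i-k_l}\,,
\]
where $l$ runs over the indices with $k_l\notin\{k_i,k_j\}$. On the other
hand, the symmetry of $\nabla S$, the Ricci identity and the Gauss equation
give
\[
D_{ij}-D_{ji}=\big\langle[R(E_j,E_i),S]E_i,E_j\big\rangle
=(k_i-k_j)(\varepsilon+k_ik_j)\,.
\]
Hence
\[
\frac{\varepsilon+k_ik_j}{k_i-k_j}
=2\sum_l\frac{S_{ijl}^2}{(k_i-k_j)(k_i-k_l)(k_j-k_l)}\,.
\]
The summand is skew-symmetric in $j$ and $l$, so summing over $j$ gives zero.
\end{proof}

Now let $M^m$ be as in Theorem~\ref{th:main}.

\medskip
\textbf{Case $\varepsilon=0$}.\quad Suppose that $A\neq0$. Choose $\eta$ so
that some principal curvature is positive, and let $k_i=k$ be the smallest
positive one. A term $kk_j/(k-k_j)$ of \eqref{eq:Cartan} is then negative
unless $k_j=0$. So $k$ is the only nonzero principal curvature. If $p\geq1$ is
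its multiplicity, the vanishing of \eqref{eq:normal} means that
\[
p\,k^3\,(2p^2-5p+6)=0\,.
\]
This is impossible, since the quadratic factor has no real root. Hence $M^m$
is totally geodesic.

\medskip
\textbf{Case $\varepsilon\neq0$}.\quad We claim that $\cos\alpha\,T=0$
everywhere. Otherwise, there is a connected open set $U$ on which neither
$\cos\alpha$ nor $T$ vanishes. By \eqref{eq:tangent}, on $U$ we have
\[
AT=\lambda T\,,\qquad \lambda:=-\frac32\,mH=\text{constant}\,.
\]
After shrinking $U$, take an orthonormal frame $X_1,\dots,X_{m-1}$ of
$T^\perp$ with $AX_i=k_iX_i$. Since $\lambda$ and $k_i$ are constant,
\eqref{eq:T} gives
\begin{align*}
(\nabla_{X_i}A)T&=(\lambda\Id-A)\nabla_{X_i}T
=\cos\alpha\;k_i(\lambda-k_i)X_i\,,\\
(\nabla_TA)X_i&=(k_i\Id-A)\nabla_TX_i\ \perp\ X_i\,.
\end{align*}
Put $X=X_i$ and $Y=T$ in \eqref{eq:Codazzi}, take the component along $X_i$
and divide by $\cos\alpha$. The result is
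\begin{equation}\label{eq:key}
k_i(\lambda-k_i)=\varepsilon|T|^2\,,\qquad i=1,\dots,m-1\,.
\end{equation}
Thus $|T|$ and $\cos\alpha$ are constant on $U$. By \eqref{eq:T} we get
$AT=0$, that is, $\lambda=H=0$. Now \eqref{eq:key} forces $\varepsilon=-1$
and $k_i=\pm|T|$, and both signs occur because $H=0$.

Let $\Sigma\subset U$ be a nonempty level set of the height function. It is a
hypersurface of a totally geodesic slice $\h^m\times\{t_0\}$, with tangent
bundle $T^\perp$ and unit normal $\xi=(\eta-\cos\alpha\,\partial_t)/|T|$. As
$|T|$ and $\cos\alpha$ are constant,
\[
-\bar\nabla_{X_i}\xi=\frac{AX_i}{|T|}=\pm X_i\,.
\]
So the principal curvatures of $\Sigma$ are $1$ and $-1$, and both occur. For
the principal curvature $1$, the sum in \eqref{eq:Cartan} is nonempty and each
of its terms equals $-1$. This contradiction proves the claim.

By the claim, the continuous function $\cos\alpha$ takes values in
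$\{0,\pm1\}$, so it is constant on $M^m$. If $\cos\alpha=\pm1$, then $T=0$,
and \eqref{eq:T} gives $A=0$.

If $\cos\alpha=0$, then $T=\partial_t$. Moving a level set $M^{m-1}$ of the
height function by the flow of $T$, we can write $\varphi(x,t)=(\psi(x),t)$
for a hypersurface $\psi:M^{m-1}\hookrightarrow\LL^m(\varepsilon)$. This holds
locally, and globally if $M^m$ is complete. The principal curvatures of
$\varphi$ are those of $\psi$ together with $0$, so $\psi$ is isoparametric.
The factor $\R$ contributes nothing to $\bar\nabla d\varphi$, $\Ric$, $\Scal$
or $\tau_2(\varphi)$, and the coefficients in \eqref{eq:EL} do not depend on
the dimension. Therefore $\tau_2^c(\varphi)=(\tau_2^c(\psi),0)$, and $\psi$ is
$c$-biharmonic. \qed

\begin{remark}\label{rem:credit}
Relation \eqref{eq:key} is a form of the Riccati equation for parallel
hypersurfaces. An equivalent relation appears in \cite{CS}, where it is
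derived from Tojeiro's representation and treated as an ODE for the height
function. That representation and the Riccati equation are also used in
\cite{BMOR} to study biconservative hypersurfaces of constant angle. The
simplification here is to read \eqref{eq:key} off \eqref{eq:Codazzi}, in a
form in which its left-hand side is visibly constant. The passage to a level
set with principal curvatures $\pm1$ was used by de Lima and Pipoli \cite{dLP}
in proving that isoparametric hypersurfaces of $\LL^m(\pm1)\times\R$ have
constant angle. They exclude such a level set by Cartan's classification
in~$\h^m$.
\end{remark}

\end{document}
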